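# Dark Energy and the Number of Large Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greene and Levin showed that Casimir energy can hold small dimensions fixed while large ones accelerate, and speculated that topology might produce this division. We prove that it does in an explicit class of toy models. For every $N\ge3$ we construct one finite spectrum of free bulk fields on the torus $T^N$, together with discrete gauge bundles labelled by $n=1,\dots,N-2$. On the $n$th bundle, a small expanding homogeneous universe evolves to de Sitter space with exactly $N-n$ large dimensions, and all moduli of the other $n$ become massive. No initial hierarchy of radii is needed. The moduli do not overshoot their minimum, even in the presence of a prescribed, arbitrarily large amount of non-relativistic matter.

## I. Introduction

Every theory descended from that of Kaluza and Klein [1] has to explain why its spatial dimensions have such different sizes. Kasner solutions put the difference into the initial velocities [2]. String windings offer a dynamical explanation [3], but it is sensitive to initial conditions [4].

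Greene and Levin [5], building on earlier uses of vacuum energy in compactification [6], found that the Casimir energy of massive fields can fix the volume of a torus and act as dark energy. They assumed that three dimensions were already large, and they speculated that topology might decide which dimensions grow. They also identified an obstacle: their potential is shallow, and matter drives the radion past its minimum at early times.

Later work has addressed stability. Burikham et al. showed that the square two-torus of [5] is a saddle, and found numerically a stable hexagonal one [7]. A Gauss–Bonnet term [8] and spatial curvature [9] have been used to slow the radion, and Casimir potentials have been studied as quintessence [10]. There are also no-go theorems for Casimir vacua of supergravity [11, 12]. In all these works the division into large and small dimensions is part of the ansatz. Casimir-driven evolution of a compact space has been studied for three dimensions [13], with no extra dimensions to stabilize.

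Here we start with all dimensions compact and small. We show that Casimir energy can (1) create the hierarchy between large and small dimensions, with their numbers fixed by topology, (2) deliver the moduli to their minimum from arbitrarily small initial size, with matter present, and (3) leave a de Sitter universe that is stable against all homogeneous perturbations of the metric. To our knowledge this is the first proof of the link proposed in [5].

In outline, massless fields first erase the initial shear and limit the kinetic energy. This is the tracker remedy [15] for the overshoot problem [14], with the Casimir energy supplying its own tracker. Massive fields then raise a barrier that is felt only by certain twisted circles. These fields combine Scherk–Schwarz boundary conditions with alternating multiplicities of Pauli–Villars type [16], although all of them are physical. Finally, a decreasing energy function keeps the twisted circles behind the barrier while the others inflate.

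The models are designed for this purpose and are not realistic. Their limitations are listed in §V.

## II. Asymmetric Topologies

Let $D=N+1\ge4$ and take

$$
ds^2=-dt^2+h_{ij}(t)\,dy^idy^j,\qquad 
S=\int d^Dx\sqrt{-g}\left(\frac{\mathcal R}{16\pi\mathcal G}-\rho(h)\right),\tag{1}
$$

with $y\in\mathbf R^N/\mathbf Z^N$. Write $|v|^2=h(v)=h_{ij}v^iv^j$ and $V=\sqrt{\det h}=\ell^N$. As in [5], $\rho$ is the one-loop Casimir energy density of the instantaneous flat metric, with no bulk cosmological constant. We add dust of total mass $M$. All our statements concern the equations of motion of (1).

A real degree of freedom of mass $m$ that acquires a phase $\chi(v)$ around the cycle $v$ contributes [17]

$$
\mp\frac12\int_0^\infty \frac{ds}{s^{1+D/2}}\,e^{-m^2s/4\pi}\sum_{v\in\mathbf Z^N\setminus0}\operatorname{Re}\chi(v)\,e^{-\pi|v|^2/s},\tag{2}
$$

with the upper sign for bosons.

Our phases come from the gauge group $\mathbf Z_q^N\times\mathbf Z_4^{N-2}$. The $n$th bundle has holonomy

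$$
v\longmapsto\big(v\bmod q;\ v_1,\dots,v_n\bmod4,\ 0,\dots,0\big).\tag{3}
$$

The first factor treats all directions alike. The image in the second factor is $\mathbf Z_4^n$, so different values of $n$ are topologically distinct. The spin structure is periodic.

At each mass only the *net character* enters (2). This is the sum of $\operatorname{Re}\chi$ over fermionic degrees of freedom minus the sum over bosonic ones. Any real even function on the gauge group whose Fourier coefficients are multiples of $2^{\lfloor D/2\rfloor}$ is a net character: use Dirac fermions for the positive coefficients and complex scalars for the negative ones.

**Massless fields.** These are charged only under $\mathbf Z_q^N$. If their net character, including the graviton, is $f_0$, they contribute

$$
Z(h)=A\sum_{v\ne0}f_0(v)|v|^{-D},\qquad A=\frac{\Gamma(D/2)}{2\pi^{D/2}}.\tag{4}
$$

We require $f_0$ to be positive and invariant under signed permutations of the axes. We also require the cube to be a nondegenerate local minimum of $Z$ at fixed volume.

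To arrange this we use a weighted form of Coulangeon's spherical design criterion [18]; related Hessian identities appear in [12]. At the unit cube, let $\langle\cdot\rangle$ be the average over $\hat v=v/|v|$ with weights $f_0(v)|v|^{-D}$. For $h=e^X$ with $\operatorname{tr}X=0$, the linear term in $Z$ vanishes by symmetry, and

$$
\frac{Z(e^X)}{Z(I)}=1+\frac D4\Big\langle\big(\tfrac D2+1\big)(\hat v\cdot X\hat v)^2-\hat v\cdot X^2\hat v\Big\rangle+O(X^3).
$$

If $\langle\hat v_1^4-3\hat v_1^2\hat v_2^2\rangle=0$, the fourth moments are isotropic. The quadratic term is then $D\operatorname{tr}X^2/[4N(N+2)]$, which is positive.

Let $f_+$ be the indicator function of the classes $\pm e_i \bmod q$, and $f_-$ that of the classes $(\pm1,\dots,\pm1)\bmod q$. Their shortest representatives contribute positively and negatively, respectively, to the unnormalized fourth-moment sum. The other representatives contribute $O(q^{-D})$. For large $q$ there are therefore $\lambda_\pm>0$ such that $1+\lambda_+f_++\lambda_-f_-$ has isotropic fourth moments.

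Our requirements are open conditions on symmetric functions, and are unchanged by positive rescaling. We may thus approximate the Fourier coefficients by rationals, multiply by a large integer to obtain a net character, and add the graviton's contribution $-D(D-3)/2$. The result is the desired $f_0$.

**Massive fields.** These are charged only under $\mathbf Z_4^{N-2}$. Define

$$
f(j)=\cos\frac{\pi j}2-\cos\pi j,\qquad 
f_1(z)=\sum_if(z_i)+2^k\sum_{i<j}f(z_i)f(z_j),\tag{5}
$$

where $k\ge2N$ is an integer. At mass $m\sqrt{j+1}$, for $j=0,\dots,k$, we place fields with net character $J(-1)^j\binom kj f_1$, where $J$ is a multiple of $2^D$. Since $f(0)=0$, bosons and fermions are equal in number at each mass. For the same reason, on the $n$th bundle the sums in (5) reduce to $i,j\le n$, with $z_i=v_i$.

Put $\mu=m^2/4\pi$ and choose the unit of length so that $J\mu^k=1$. Large $J$ then means small $\mu$. Rescale time so that $8\pi\mathcal G=1$. The total energy density is

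$$
\rho=Z+B+\frac MV,\qquad 
B=\frac12\int_0^\infty\frac{ds}{s^{1+D/2}}\,w_\mu(s)\sum_vf_1(v)e^{-\pi|v|^2/s},\tag{6}
$$

where $w_\mu(s)=\mu^{-k}e^{-\mu s}(1-e^{-\mu s})^k$. Note that $0<w_\mu\le\min(s^k,\mu^{-k})$, and that $w_\mu\to s^k$ as $\mu\to0$.

**The result.** Let $\tau=\ln\ell$ and let $\xi=h/\ell^2$ be the shape, with metric $|d\xi|^2=\frac14\operatorname{tr}(\xi^{-1}d\xi)^2$. Define the scale-free shear and energy

$$
\eta=\ell^{D/2}\dot\xi,\qquad Q=\tfrac12N(N-1)\,\ell^D\dot\tau^2 .
$$

Initial data are *expanding* if $\dot\tau>0$, and *rectangular* if $h$ and $\dot h$ are diagonal. Reflection symmetry keeps rectangular data rectangular. Let $\gamma$ be the upper $n\times n$ block of $h$, and put $d=N-n$.

> **Theorem.** Fix $N\ge3$, a function $f_0$ as above, a sufficiently large $k$, and any $M_0\ge0$. For all sufficiently large $J$, the following holds for every $1\le n\le N-2$ and $0\le M\le M_0$.
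>
> There is an open set $\mathcal B$ of initial data whose solutions exist for all future time and converge exponentially to $dS_{d+1}\times T^n$. That is, $\gamma\to b_*^2I$, while $n$ principal expansion rates tend to zero and the other $d$ tend to a constant $H>0$. All $n(n+1)/2$ moduli of $T^n$ have positive squared mass there. The set $\mathcal B$ contains:
>
> **(a)** for each $Q_0$, all expanding rectangular data with $Q\le Q_0$ and $\ell\le\ell_0(Q_0)$, for some $\ell_0(Q_0)>0$;
>
> **(b)** all expanding data of sufficiently small size, rectangular or not, whose $(\xi,\eta)$ lies in a fixed neighborhood of (cube, 0).

Part (a) allows any rectangular shape and any shear fraction below one, including data in which the twisted circles start out largest. In part (b) the neighborhood does not shrink with the initial size. The choice $n=N-3$ gives three large dimensions.

The proof occupies the next two sections. The letters $c,C$ denote positive constants.

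## III. Early Casimir Dynamics

We first need two properties of $B$.

For a rectangular torus with radii $a_i=e^{x_i}$, set

$$
\vartheta(y)=\sum_{j\in\mathbf Z}e^{-\pi yj^2},\qquad \varphi(y)=\sum_{j\in\mathbf Z}f(j)e^{-\pi yj^2}.
$$

The function $\vartheta$ is decreasing and at least $1$. With $\omega=e^{-\pi y}$, Jacobi's triple product gives

$$
\varphi(y)=\prod_{j\ge1}(1-\omega^{2j})\Big[\prod_{j\ge1}(1+\omega^{4j-2})-\prod_{j\ge1}(1-\omega^{2j-1})^2\Big]>0 .
$$

It decays exponentially as $y\to\infty$ because $f(0)=0$. By Poisson summation it also decays exponentially in $1/y$ as $y\to0$, because $f$ has zero mean.

The lattice sum in (6) is a positive combination of products. Each product has one or two factors $\varphi(a_i^2/s)$ with $i\le n$, and a factor $\vartheta(a_j^2/s)$ for every other direction. Hence, on rectangular tori, $B\ge0$ and

$$
\frac{\partial\rho}{\partial x_j}\le0\quad(j>n),\qquad 
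\rho\ge c\sum_{j=1}^Na_j^{-D}+\sum_{i=1}^n\beta_\mu(a_i).\tag{7}
$$

Here $c$ depends only on $f_0$, and by dominated convergence

$$
\beta_\mu(a)=\frac12\int_0^\infty\frac{ds}{s^{1+D/2}}\,w_\mu(s)\,\varphi(a^2/s)\ \longrightarrow\ \beta\,a^{2k-D}\qquad(\mu\to0),\tag{8}
$$

with $0<\beta<\infty$. This growing power is the barrier.

For an arbitrary flat torus, write $f_1(v)=\sum_{p\bmod4}\hat f_1(p)e^{2\pi ip\cdot v/4}$. Poisson summation gives

$$
B=\frac1{2V}\int_0^\infty\frac{ds}{s^{3/2}}\,w_\mu(s)\sum_{p\in\mathbf Z^N}\hat f_1(p)\,e^{-\pi s\,h^{-1}(p)/16}.\tag{9}
$$

Since $\hat f_1(0)=0$ and $2k>D$, this converges absolutely when $w_\mu$ is replaced by $s^k$. The same is true after differentiating in $h$. Rescaling $s$ by $\ell^2$ shows that $\ell^DB=O(\ell^{2k})$. Therefore

$$
\varepsilon(\tau,\xi)\equiv\ell^D(B+M/V)=O(\ell)\qquad(\ell\le1),\tag{10}
$$

together with its first two derivatives. The bound is uniform in $\mu$, in $M\le M_0$, and on compact sets of shapes.

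**The equations of motion.** The Friedmann constraint and the shape equation are

$$
\tfrac12N(N-1)\dot\tau^2=\tfrac12|\dot\xi|^2+\rho,\qquad 
\nabla_t\dot\xi+N\dot\tau\dot\xi=-\nabla_\xi\rho .
$$

Let $z(\xi)=\ell^DZ$ and $d\hat t=\ell^{-D/2}dt$. Then $Q=z+\varepsilon+\frac12|\eta|^2$, and

$$
\frac{d\xi}{d\hat t}=\eta,\qquad 
\nabla_{\hat t}\eta=-\frac{N-1}2\frac{d\tau}{d\hat t}\,\eta-\nabla(z+\varepsilon),\qquad 
\frac{d\tau}{d\hat t}=\sqrt{\frac{2Q}{N(N-1)}} .\tag{11}
$$

These describe a damped particle in the potential $z+\varepsilon$, with

$$
\frac{dQ}{d\tau}=-\frac{N-1}2|\eta|^2+\partial_\tau\varepsilon .\tag{12}
$$

**Rectangular data.** On rectangular shapes $z$ is positive and has compact sublevel sets, since $Z\ge c\sum a_j^{-D}$.

Its critical points are also bounded. At a critical point all the derivatives

$$
-\frac{\partial Z}{\partial x_i}=AD\sum_{v\neq0} f_0(v)\,a_i^2v_i^2\,|v|^{-D-2}
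$$

are equal. For the smallest radius this is at least $c\,a_{\min}^{-D}$. For the largest it is at most

$$
C\sum_{j\ne0}\ \sum_{v\in\mathbf Z^{N-1}}\big(a_{\max}^2j^2+a_{\min}^2\,v\cdot v\big)^{-D/2}\le C\,a_{\max}^{-2}\,a_{\min}^{-(N-1)} .
$$

Thus $a_{\max}/a_{\min}$ is bounded, and the critical values have a finite upper bound $z_*$.

Set $\varepsilon=0$ for the moment. Then $Q$ is non-increasing, and a solution with constant $Q$ has $\eta=0$ and $\nabla z=0$. By LaSalle's invariance principle every solution eventually has $Q<2z_*$. The set $\{Q\le Q_0\}$ is compact, so this happens within a uniform interval $\Delta\tau$ depending only on $Q_0$.

Now restore $\varepsilon\ge0$. By (10) and continuous dependence on the vector field, $Q<3z_*$ after the same interval if the initial size is small enough. Afterwards, as long as $Q\le4z_*$, the shape stays in the compact set $\{z\le4z_*\}$, and (12) gives $dQ/d\tau\le C_1\ell$. Fix $\ell_*\le1$ with $C_1\ell_*<z_*$, and also require $\ell_0e^{\Delta\tau}\le\ell_*$. Every solution in (a) then reaches the compact set

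$$
\mathcal C=\{\text{expanding rectangular data with }\ell=\ell_*,\ Q\le4z_*\}.\tag{13}
$$

The radii and velocities on $\mathcal C$ have bounds independent of $\mu$ and $Q_0$. This is what allows a single spectrum to work for all initial data.

**Data near the cube.** Let $y$ be local coordinates for $(\xi,\eta)$ on the space of all shapes, centered at (cube, 0). Equation (11) takes the form

$$
\frac{dy}{d\tau}=\mathcal F(y)+\mathcal F_1(\tau,y),
$$

where $\mathcal F(0)=0$ and $\mathcal F_1=O(\ell)$ in $C^1$. The cube is a nondegenerate minimum of $z$, so the linearization of $\mathcal F$ is a set of damped oscillators.

Choose a Euclidean norm in which this linearization strictly contracts. There are then a closed ball about $0$ and a size $\ell_1\le\ell_*$ such that, for $\ell\le\ell_1$:

- the vector field points into the ball;
- distances between solutions in the ball decrease at least as fast as $\ell^{-c}$;
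- $Q\le2z_*$ on the ball.

The rectangular points of the ball at size $\ell_1$ form a compact set $\mathcal C_1$. By the preceding argument, their solutions reach $\mathcal C$.

Compare a solution starting anywhere in the ball at size $\ell$ with the rectangular solution starting from $y=0$ at the same size. At size $\ell_1$, the first is within $C(\ell/\ell_1)^c$ of $\mathcal C_1$. Any open set containing $\mathcal C_1$ therefore captures all these solutions once $\ell$ is small enough.

Both parts of the theorem now follow if the basin of the de Sitter solution is open and contains $\mathcal C$.

## IV. The Radion Picture

For a rectangular solution, put $V_n=e^u=\prod_{i\le n}a_i$ and $\nu=2/(d-1)$. The Einstein-frame time, logarithmic scale factor and potential are

$$
dt_E=V_n^{\nu/2}dt,\qquad 
\alpha=\frac1d\sum_{j>n}x_j+\frac u{d-1},\qquad U=V_n^{-\nu}\rho .
$$

This is an exact change of variables and assumes no hierarchy of radii. Let $\zeta_j$, for $j>n$, be $x_j$ minus the mean of these $d$ variables, and let a prime denote $d/dt_E$. The Lagrangian becomes

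$$
e^{d\alpha}\big[-\tfrac12d(d-1)\alpha'^2+T-U\big],\qquad 
2T=\sum_{j>n}\zeta_j'^2+\sum_{i\le n}x_i'^2+\frac{u'^2}{d-1}.\tag{14}
$$

The constraint and equations of motion give

$$
\mathcal E\equiv\tfrac12d(d-1)\alpha'^2=T+U,\qquad 
\mathcal E'=-2d\,\alpha'T+\alpha'V_n^{-\nu}\sum_{j>n}\frac{\partial\rho}{\partial x_j}.\tag{15}
$$

Expanding data with $\rho>0$ have velocities in the connected cone $\sum\dot x_i>(\sum\dot x_i^2)^{1/2}$. On this cone $\alpha'$ cannot vanish, and it is positive when all the rates are equal. So $\alpha'>0$, and (7) shows that $\mathcal E$ is non-increasing.

**Trapping.** On $\mathcal C$ we have $\mathcal E\le\mathcal E_*$ and $a_i\le R_*$, with constants independent of $\mu$. Since $k\ge2N$, we have $2k>D+n\nu$. We can therefore choose $R>R_*$ with

$$
\beta R^{2k-D-n\nu}>2\mathcal E_* .
$$

By (8), $R^{-n\nu}\beta_\mu(R)>\mathcal E_*$ for all small $\mu$. At the first time that one of $a_1,\dots,a_n$ reached $R$, (7) would give $U>\mathcal E_*$, contradicting (15). These radii therefore stay below $R$.

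It follows that $\rho\le R^{n\nu}\mathcal E_*$. By (7), all $N$ radii stay above some $r>0$ independent of $\mu$. Also $U\ge cR^{-D-n\nu}$, so $\alpha'$ stays above a positive constant. The velocities are bounded, and the solution exists for all future time.

**The late-time potential.** For fixed $\mu$, equations (4) and (6) give

$$
\rho-M/V=\sum_{v\ne0}\varrho_v(|v|^2),\qquad |y^j\varrho_v^{(j)}(y)|\le C_j\,y^{-D/2}.\tag{16}
$$

Let $\rho_n(\gamma)$ be the part of this sum with $v\in\mathbf Z^n\times\{0\}$. Project the lattice orthogonally to these $n$ directions, and let $\lambda$ be the length of the shortest nonzero projected vector. For $\gamma$ in a compact set and $\lambda\ge1$,

$$
\rho=\rho_n(\gamma)+O(\lambda^{-d}),\tag{17}
$$

and the stresses obey the same estimate.

To see this, note that the terms in (16) with a fixed projection of length $L$ sum to $O(L^{n-D})=O(L^{-d-1})$. A packing argument gives at most $(1+2L/\lambda)^d$ projected vectors of length at most $L$. The remaining sum is thus $O(\lambda^{-d-1})$. Finally, $M/V=O(\lambda^{-d})$ by Minkowski's theorem.

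The late-time potential is therefore $U_n=V_n^{-\nu}\rho_n$, now with $V_n=\sqrt{\det\gamma}$. By Poisson summation as in (9) and dominated convergence, it converges in $C^2$ on compact sets as $\mu\to0$. In terms of $g=\gamma^{-1}$ and $\sigma=k-(d+1)/2$, the limit is $F+W$, where

$$
F=A(\det g)^{\nu/2}\!\sum_{v\in\mathbf Z^n\setminus0}\!f_0(v)\gamma(v)^{-D/2},\qquad 
W=C_k(\det g)^{(\nu+1)/2}\,Y,
$$

$$
Y=\sum_{p\in\mathbf Z^n}\hat f_1(p)\,g(p)^{-\sigma},\qquad C_k>0 .
$$

We claim that, for large $k$, *$F+W$ has exactly one rectangular critical point, which is cubic and is a nondegenerate minimum among all internal metrics.* In proving this, $c$ and $C$ are independent of $k$.

The Fourier coefficients of $f$ at $0,\pm1,2$ are $0,\frac12,-1$. Hence $\hat f_1(p)\ne0$ only if exactly one or two entries of $p$ are nonzero mod $4$. Set $\tilde g(p)=g(p)$ in the first case and $\tilde g(p)=g(p)/2$ in the second. The factor $2^k$ in (5) was chosen so that

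$$
Y=\sum_p\epsilon_p\,\tilde g(p)^{-\sigma},
$$

with bounded coefficients $\epsilon_p$ independent of $k$. The *short* vectors $\pm e_i$ and $\pm e_i\pm e_j$ have $\epsilon_p>0$, and have $\tilde g(p)=1$ at $g=I$. All other contributing vectors have $\tilde g(p)\ge2$ there.

Consider a rectangular critical point, with diagonal entries ordered as $g_1\le\dots\le g_n$. The functions $F$ and $W$ are homogeneous in $g$, of degrees $\kappa=(D+n\nu)/2$ and $\kappa-k$. Therefore

$$
W=\frac{\kappa}{k-\kappa}\,F .\tag{18}
$$

Every term of $F$ satisfies $\partial F/\partial\ln g_n\ge\nu F/2$. Stationarity and (18) then require

$$
-\frac{\partial\ln Y}{\partial\ln g_n}\ge c\,\sigma.\tag{19}
$$

We bound the left side from above. Write $Y$ as an integral of products of positive theta functions, as in §III. Keep only the single-twist term with $i=1$, and replace its $\vartheta$ factors by $1$. For large $\sigma$ this gives

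$$
Y\ge g_1^{-\sigma}\big(1-2\cdot2^{-2\sigma}+3^{-2\sigma}+\cdots\big)\ge\tfrac12g_1^{-\sigma}.
$$

Every contributing $p$ with $p_n\ne0$ satisfies both $\tilde g(p)\ge(g_1+g_n)/2$ and $\tilde g(p)\ge g_1\,p\cdot p/2$. Use the first bound for $\sigma-n$ powers and the second for the remaining $n$. Then

$$
-\frac{\partial Y}{\partial\ln g_n}\le C\sigma\,g_1^{-\sigma}\Big(\frac{1+g_n/g_1}2\Big)^{-(\sigma-n)} .
$$

Comparison with (19) yields $g_n/g_1=1+O(1/\sigma)$.

Now vary $g\to g+t\,g_1X$ for any symmetric matrix $X$, writing $\partial_t$ for the derivative at $t=0$. Each short vector contributes between $c\,g_1^{-\sigma}$ and $C g_1^{-\sigma}$ to $Y$. The other vectors make an exponentially small relative contribution, also after two derivatives.

The short vectors form a perfect set in Voronoi's sense [19]: if $X(p)=0$ for all of them, then $X=0$. Consequently

$$
|\partial_tY|\le C\sigma Y\|X\|,\qquad \partial_t^2Y\ge c\,\sigma^2Y\|X\|^2 .
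$$

It follows that $\partial_t^2W\ge(c\sigma^2-C\sigma)W\|X\|^2$. Since $g/g_1$ is near $I$, we also have $|\partial_t^2F|\le CF\|X\|^2$. Using (18),

$$
\partial_t^2(F+W)\ge(c\sigma-C)\,F\,\|X\|^2,
$$

which is positive for large $k$. The off-diagonal first derivatives vanish by reflection symmetry. Every rectangular critical point is thus a nondegenerate minimum among all metrics.

By (7) and (8), $F+W$ tends to infinity as $(x_1,\dots,x_n)$ leaves compact sets. The basins of its minima under gradient flow are then open, disjoint, and cover $\mathbf R^n$. So there is exactly one minimum, and permutation symmetry makes it cubic. This proves the claim.

Enlarge the box $[r,R]^n$ to contain this point in its interior. By $C^2$ convergence, for small $\mu$ the potential $U_n$ has exactly one critical point in the box. It has the form $\gamma=b_*^2I$ and is a nondegenerate minimum among all metrics, with $U_n>0$ by (7). Since there are finitely many values of $n$, one choice of $k$ and then of $\mu$ serves for all of them.

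**Convergence.** Return to a solution starting in $\mathcal C$. Equation (15) gives $\int^\infty T\,dt_E<\infty$. The radii are bounded below, so (16) bounds the forces and hence $T'$. Thus $T\to0$, while $\alpha'$ tends to a positive limit. Every $x_j'$ with $j>n$ tends to this same limit, so $\lambda\to\infty$.

Let $\bar x$ be a limit point of $(x_1,\dots,x_n)$. Integrate the equations of motion over unit time intervals along which the solution approaches $\bar x$. The velocities of these $n$ variables tend to zero, so (17) gives $\nabla U_n(\bar x)=0$. Uniqueness of the critical point implies $\gamma\to b_*^2I$.

In the original frame the other $d$ rates tend to $H$, where

$$
\tfrac12d(d-1)H^2=\rho_n(b_*^2I).
$$

**Stability.** It remains to allow all off-diagonal components, including those mixing large and small directions. The argument is a local version of cosmic no-hair [20].

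Write $h=E^TE$ with $E$ upper triangular and positive on the diagonal. Decompose $\dot EE^{-1}=K+\Omega$, where $K$ is symmetric and $\Omega$ is antisymmetric. Then $\Omega_{ij}=K_{ij}$ for $i<j$. If $P$ is the stress in this orthonormal frame, the Einstein equations are

$$
\dot K+(\operatorname{tr}K)K-[\Omega,K]=P+\frac{\rho-\operatorname{tr}P}{N-1}\,I,\qquad 
(\operatorname{tr}K)^2-\operatorname{tr}K^2=2\rho.\tag{20}
$$

Denote the diagonal blocks by subscripts $S$ and $L$, for small and large. If the remainder in (17) is dropped, $P$ depends only on $E_S$, is block diagonal, and has $P_L=-\rho_nI$. The system for $(E_S,K)$ is then autonomous, with fixed point

$$
E_S=b_*I,\qquad K=\operatorname{diag}(0,HI_d).
$$

Near this point the constraint determines $\operatorname{tr}K_L$, because $(d-1)H\ne0$. The linearized system splits into three parts:

- The mixed block of $K$ decays at rate $(d-1)H$.
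- The traceless part of $K_L$ decays at rate $dH$.
- The internal metric obeys $\delta\ddot\gamma+dH\,\delta\dot\gamma+\mathcal M^2\delta\gamma=0$.

The last equation follows from (14), with $\sum_{i\le n}x_i'^2$ replaced by $\frac14\operatorname{tr}(\gamma^{-1}\gamma')^2$. Up to a positive constant, $\mathcal M^2$ is the Hessian of $U_n$ relative to this positive kinetic metric. Its eigenvalues are therefore positive, and every mode decays.

Restore the remainder, and let $y$ now denote the deviation from the fixed point. In a suitable Euclidean norm, and in a small neighborhood,

$$
\frac{d|y|}{dt}\le-c|y|+C\lambda^{-d}.
$$

The projected lattice is $E_L\mathbf Z^d$. While $K_L\ge\frac12HI$, all its vectors grow at least as fast as $e^{Ht/2}$, and so does $\lambda$.

For small $\delta$ and large $\lambda_0$, the open set $\{|y|<\delta,\ \lambda>\lambda_0\}$ is therefore forward invariant, and $y\to0$ exponentially within it. Let $\mathcal B$ consist of all data whose solutions enter this set. It is open by continuous dependence on initial data, and it contains $\mathcal C$ by the convergence just proved. With §III, this completes the proof of the theorem. ∎

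## V. Conclusion

We have shown that one bulk theory, placed on different bundles over the same torus, produces any number of inflating dimensions from $2$ to $N-1$. On the bundle $n=N-3$, a small and nearly isotropic universe ends with three large dimensions and all internal moduli fixed. Its final equation of state is $p_a=-\rho$, $p_b=-2\rho$, the one found in [5]. The hierarchy assumed there is here a consequence of the evolution.

The bundle $n=0$ provides a comparison. There $B=0$, and for rectangular data without dust, (12) keeps the shape bounded. All $N$ dimensions then grow as $t^{2/D}$, with no acceleration.

The obstacle posed by matter is also removed. Dust adds a term to $U$ that is positive and decreases as the large dimensions grow, so it cannot spoil (15). The mass bound $M_0$ is arbitrary, at the price of a larger $J$. Taking $a=\mu^{-1/2}$ in (7) shows that, among rectangular tori, the ratio of barrier height to vacuum energy grows at least as $J^{1-(D+n\nu)/2k}$. The example in [5] has a ratio of about three.

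The result has the following limits.

- The number of fields is finite but large, and we have not estimated the required $k$ and $J$. The mass relations are imposed, and we have not examined their stability under loop corrections.
- We use the static Casimir energy. Newton's constant only sets the unit of time, so the expansion can be made slow compared with the masses and inverse radii over any fixed stage of the evolution. We have not bounded the corrections to this approximation, or treated inhomogeneities and tunneling.
- Our global statement covers rectangular data. For other tori we control the open set $\mathcal B$, including the neighborhood in (b), but not all initial shapes.
- At fixed $k$ the moduli masses remain of order $H$, so a realistic model would still face fifth-force constraints.

Finally, the theorem does not say why nature should prefer $n=N-3$. Within these models, it reduces the number of large dimensions to a discrete topological choice, as Greene and Levin anticipated.
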